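\documentclass[oneside]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RBM}{\operatorname{RBM}}
\newcommand{\dist}{\operatorname{dist}}

\title{\sc Size and Accuracy of Restricted Boltzmann Machines}
\author{Claude}
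\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, how many hidden variables it takes to approximate all distributions of $v$ binary variables to a given accuracy.
For a Kullback--Leibler error of at most $\epsilon$, with $0\le\epsilon\le v/2$, the smallest restricted Boltzmann machine has
\[
\Theta\Big(\frac{2^v}{v^2}\,\min\Big\{v,\ \log\frac{1}{1-e^{-\epsilon}}\Big\}\Big)
\]
hidden units.
For fixed $\epsilon>0$ this is $\Theta(2^v/v^2)$, a factor $v$ below the number suggested by parameter counting.
No hierarchical model with hidden variables, whatever its depth or interaction order, saves more than a further constant factor in the number of parameters.
The construction also shows that the worst-case size of exact hyperplane covers and of depth-two threshold circuits is $\Theta(2^v/v^2)$.
Finally, we prove that $O(v^3\log v)$ hidden units can simulate a threshold or rectified linear unit with arbitrary real input and output weights.
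This characterizes the exponential families, and the individual distributions, that restricted Boltzmann machines of polynomial size can approximate.
\end{abstract}

\section{Introduction}

A restricted Boltzmann machine (RBM) describes a distribution of $v$ visible binary variables as the marginal of a bipartite pairwise interaction model with $h$ hidden binary variables.
Its log-probabilities are sums of an affine function and $h$ soft-plus units $x\mapsto\log(1+\exp(w^\top x+c))$.
When $h$ is large enough, every distribution can be approximated arbitrarily well in this way~\cite{FH,Younes,LRB}.

We want to know how the number of hidden variables depends on the error that one is willing to accept, and whether another interaction structure could achieve the same error more economically.
We also want to know for which targets a small number of hidden variables is enough.

For vanishing error, Mont\'ufar and Rauh~\cite{MR} showed that $O(2^v\log v/v)$ hidden units suffice, improving the bound $2^{v-1}-1$ from~\cite{MA}.
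They let each soft-plus unit control a whole group of polynomial coefficients.
Their bound is close to the $2^v/(v+1)-1$ units demanded by parameter counting.
Parameter counting says nothing, however, once a positive error is allowed.
The existing error bounds~\cite{MRA,review} are obtained by locating exponential families inside the RBM.
A single exponential family with bounded error has dimension of order $2^v$~\cite{Rauh}, so it does not fit into an RBM with $o(2^v/v)$ hidden units.

We show that at any fixed accuracy the correct order is $2^v/v^2$.
Thus an RBM whose dimension is a vanishing fraction of the dimension of the probability simplex can come close to every point of the simplex.
The reason is that a hidden unit has only $v+1$ parameters, but the position of its hyperplane among the vertices of the cube can carry on the order of $v^2$ bits.
We give a construction that uses a constant fraction of these bits, for every target distribution.
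Together with a lower bound that holds for all hierarchical models with hidden variables, it gives the trade-off between size and accuracy, from zero error up to errors proportional to $v$.

The main obstacle is that an RBM can only add soft-plus units, whereas isolating a hyperplane requires a subtraction.
The same obstacle appears in the study of efficient representations.
Martens et al.~\cite{MCPZ} showed that RBMs represent symmetric distributions efficiently and that they can be simulated by depth-two threshold networks; see also the recent work~\cite{RD}.
We prove a converse with no restriction on the weights: on binary inputs, a subtraction can be replaced by polynomially many additions.

\medskip
Section~\ref{sec:prelim} fixes the notation and compares our problem with earlier results.
Section~\ref{sec:softplus} develops the constructions with soft-plus units.
Section~\ref{sec:errors} proves the lower bounds and the main result, Theorem~\ref{thm:main}.
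Section~\ref{sec:efficient} characterizes the targets that have small RBMs.
Section~\ref{sec:conclusions} summarizes what remains open.
Two computations are carried out in Appendix~\ref{sec:proofs}.

\section{Preliminaries}
\label{sec:prelim}

We begin with the models and the error measure, and then review what is known about them.
Logarithms are natural unless a base is indicated.
Implied constants are absolute unless stated otherwise.

\subsection{Hierarchical Models with Hidden Variables}

Let $V$ be a set of $v\ge2$ visible variables with joint states $x\in\XX=\{0,1\}^v$.
Let $H$ be a finite set of hidden variables, each with finitely many values, with joint states $y\in\YY$.
Given a simplicial complex $T\subseteq 2^{V\cup H}$ that contains all singletons, let $\Vcal_T\subseteq\RR^{\XX\times\YY}$ be spanned by the functions that depend only on the variables in one member of $T$.
The hierarchical model $\Ecal_T$ consists of the distributions $r(x,y)\propto\exp(g(x,y))$ with $g\in\Vcal_T$.
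Its \emph{visible marginal} is
\[
\Mcal_T=\Big\{q(x)=\sum_{y\in\YY}r(x,y)\colon r\in\Ecal_T\Big\}.
\]
We call $P=\dim\Vcal_T-1$ the \emph{number of parameters}.
This class includes mixtures of product distributions, as well as deep and higher-order Boltzmann machines.

The model $\RBM_{v,h}$ is the case of $h$ binary hidden variables with complete bipartite interactions between $V$ and $H$.
It has $P=(h+1)(v+1)-1$ parameters.
For $f\colon\XX\to\RR$ write $p_f$ for the distribution proportional to $e^f$, and write $\sigma(t)=\log(1+e^t)$.
Then $\RBM_{v,h}$ consists of the distributions $p_F$ with a \emph{free energy} of the form
\begin{equation}
F(x)=\ell_0(x)+\sum_{j=1}^h\sigma(\ell_j(x)),\qquad \ell_0,\ldots,\ell_h\ \text{affine}.
\label{eq:free}
\end{equation}

\subsection{Maximal Divergence}

The Kullback--Leibler divergence is $D(p\|q)=\sum_xp(x)\log(p(x)/q(x))$.
For a model $\Mcal$ on $\XX$ we put
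\[
D(p\|\Mcal)=\inf_{q\in\Mcal}D(p\|q),\qquad D_\Mcal=\sup_pD(p\|\Mcal),
\]
where $p$ ranges over all distributions on $\XX$.
These quantities do not change when $\Mcal$ is replaced by its closure.
A model is a universal approximator precisely when $D_\Mcal=0$.
We will often use that a pointwise bound $p\le e^\epsilon q$ implies $D(p\|q)\le\epsilon$.

\subsection{Problem and Previous Results}

Our main goal is to determine
\[
h^*(v,\epsilon)=\min\{h\colon D_{\RBM_{v,h}}\le\epsilon\}.
\]
The closest earlier results are the following; see~\cite{review} for a survey.

\begin{itemize}
\item
One has $2^v/(v+1)-1\le h^*(v,0)=O(2^v\log v/v)$~\cite{MR}.
The logarithm comes from a covering argument.
It disappears if one inserts the asymmetric covering codes of size $O(2^v/v)$ from~\cite{CEK}, so we do not regard the order of $h^*(v,0)$ as new.

\item
For $h<2^{v-1}-1$ one has $D_{\RBM_{v,h}}\le\log(2^v/(h+1))$~\cite{MRA}.

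\item
An exponential family $\Ecal$ of dimension $P$ on $\XX$ has $D_\Ecal\ge\log(2^v/(P+1))$~\cite{Rauh}.
In particular, a hierarchical model without hidden variables needs at least $e^{-\epsilon}2^v-1$ parameters to achieve error $\epsilon$.
\end{itemize}

For fixed $\epsilon>0$ these results give $h^*(v,\epsilon)=O(2^v/v)$ and no lower bound.
Theorem~\ref{thm:main} lowers this upper bound by a factor $v$ and shows that the result is optimal.

\section{Sums of Soft-plus Units}
\label{sec:softplus}

The \emph{cost} $\kappa(f)$ of a function $f\colon\{0,1\}^v\to\RR$ is the smallest $h$ such that $f$ is a limit of functions of the form~\eqref{eq:free}.
If $\kappa(f)\le h$, then $p_f$ lies in the closure of $\RBM_{v,h}$.
We use three immediate properties without further mention: affine functions have cost zero, $\kappa(f+g)\le\kappa(f)+\kappa(g)$, and a limit of functions of cost at most $h$ has cost at most $h$.

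Split the visible variables as $x=(a,z)$, with $a\in\{0,1\}^s$, $z\in\{0,1\}^k$ and $s+k=v$.
We picture $f$ as a table with rows $a$ and columns $z$.
Let $\Lcal$ be the space of functions that are affine in $z$ for each fixed $a$.
The \emph{reduced cost} $\kappa_0(f)$ is defined like $\kappa(f)$, except that $\ell_0$ in~\eqref{eq:free} may be any element of $\Lcal$.
It has the same three properties.

We write $\dist$ for the Hamming distance, which is affine in each argument.
A \emph{sphere} in $\{0,1\}^s$ is the set of the $s$ points at distance exactly one from a given center.
The first lemma says that a unit can be confined to the rows of a sphere, with a separate bias in each row.
Its use of large weights follows the face and star constructions of~\cite{MRA,MR}.
The partition in its last part is classical~\cite{Lupanov}.

\begin{lemma}
\label{lem:sphere}
Let $s,k\ge1$.
\begin{enumerate}
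\item[(i)] Every $f$ satisfies $\kappa(f)\le\kappa_0(f)+2^s$.
\item[(ii)] If $A$ is a sphere, $t\in\RR^A$, and $\ell$ is an affine function of $z$, then $\one_A(a)\,\sigma(\ell(z)+t_a)$ has reduced cost at most one.
\item[(iii)] If $s$ is a power of two, then $\{0,1\}^s$ is a disjoint union of $2^s/s$ spheres.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sphere}]
(i) It suffices to show that every $g\in\Lcal$ has cost at most $2^s$.
This follows from
\[
g(a,z)=\lim_{\omega\to\infty}\Big(-\omega+\sum_{b\in\{0,1\}^s}\sigma\big(g(b,z)+\omega(1-2\dist(a,b))\big)\Big).
\]

(ii) Let $b$ be the center of $A$.
The set $A\cup\{b\}$ is affinely independent, so there is an affine function $\mu$ with $\mu(b)=0$ and $\mu(a)=t_a$ for $a\in A$.
Consider
\[
\sigma\big(\ell(z)+\mu(a)+\omega(1-\dist(a,b))\big)-\one_{\{b\}}(a)\,(\ell(z)+\omega).
\]
This is one soft-plus unit plus an element of $\Lcal$.
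It equals $\sigma(\ell(z)+t_a)$ for $a\in A$, and it tends to zero as $\omega\to\infty$ for all other $a$.

(iii) Let $s=2^r$, index the coordinates by $i\in\mathbb{F}_2^r$, and put $\pi(a)=\sum_{i\colon a_i=1}i$.
Flipping coordinate $i$ adds $i$ to $\pi(a)$.
Hence each point has exactly one neighbor in $\pi^{-1}(0)$, and the spheres centered in $\pi^{-1}(0)$ form a partition.
\end{proof}

As a first application we obtain a bound for arbitrary functions.
It will serve as a subroutine in the main construction.

\begin{lemma}
\label{lem:all}
For every $v\ge1$ and every $f\colon\{0,1\}^v\to\RR$ we have $\kappa(f)\le6\cdot2^v/v$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:all}]
For $v=1$ the function is affine.
Otherwise let $s$ be a power of two with $v/4<s\le v/2$, and add a constant so that $f>0$.
For a sphere $A$ and a column $z'$, choose $t_a$ with $\sigma(t_a)=f(a,z')$.
As $\omega\to\infty$, the function $\one_A(a)\,\sigma(t_a-\omega\dist(z,z'))$ tends to $f\cdot\one_{A\times\{z'\}}$.
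Summing over a partition into spheres and over all $z'$, Lemma~\ref{lem:sphere} gives
$\kappa(f)\le2^v/s+2^s\le4\cdot2^v/v+2^{v/2}\le6\cdot2^v/v$.
\end{proof}

In this proof a unit serves $s$ rows and one column.
To gain another factor $v$, we will let it serve on the order of $k$ columns.

A \emph{flat} is a non-empty intersection of $\{0,1\}^k$ with an affine subspace of $\RR^k$.
Every flat is the zero set in $\{0,1\}^k$ of a single affine function, namely a generic linear combination of equations of the subspace.
We need the Sauer--Shelah lemma~\cite{Sauer,Shelah}: if $Z\subseteq\{0,1\}^k$ has more than $\sum_{i<t}\binom ki$ elements, then there is a set $I$ of $t$ coordinates such that $Z$ projects onto all of $\{0,1\}^I$.

\begin{lemma}
\label{lem:flats}
Every $Z\subseteq\{0,1\}^k$ is a disjoint union of at most $4|Z|/k+2^{0.82k}$ flats.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:flats}]
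Let $t=\lceil k/4\rceil$.
The binary entropy of $1/4$ is less than $0.82$ bits, so $\sum_{i<t}\binom ki\le2^{0.82k}$.
Suppose that $|Z|>2^{0.82k}$, and take $I$ as in the Sauer--Shelah lemma.
For each $i\in I$ choose $z^i\in Z$ whose restriction to $I$ is the $i$th unit vector.

If a vertex $z$ of the cube is an affine combination $\sum_{i\in I}\lambda_iz^i$, then $\lambda_i=z_i\in\{0,1\}$ for all $i\in I$.
Since the $\lambda_i$ add to one, $z$ is one of the $z^i$.
Thus $\{z^i\colon i\in I\}$ is a flat of size $t$ contained in $Z$.
We remove such flats until at most $2^{0.82k}$ points remain, and take each remaining point as a flat by itself.
\end{proof}

The next lemma is the central step.
It treats a block of rows in which the same columns occur many times.

\begin{lemma}
\label{lem:block}
Let $A$ be a sphere, let $u^1,\ldots,u^m\in\RR^A$ have non-negative entries, and let $Z_1,\ldots,Z_m\subseteq\{0,1\}^k$.
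Then the function
\begin{equation}
f(a,z)=\one_A(a)\sum_{j=1}^mu^j_a\,\one_{Z_j}(z)
\label{eq:block}
\end{equation}
satisfies
\[
\kappa_0(f)\le\frac{6\cdot2^k}{k}+\frac8k\sum_{j=1}^m|Z_j|+2m\,2^{0.82k}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Applying Lemma~\ref{lem:flats} to each $Z_j$, we can write
\[
f(a,z)=\one_A(a)\sum_{i=1}^nw^i_a\,\one_{B_i}(z),\qquad n\le\frac4k\sum_{j=1}^m|Z_j|+m\,2^{0.82k},
\]
with $w^i_a\ge0$ and flats $B_i$.
Let $\ell_i$ be an affine function whose zero set in $\{0,1\}^k$ is $B_i$.
The function $\sigma(t)+\sigma(-t)-2\sigma(0)=2\log\cosh(t/2)$ takes every non-negative value.
Choose $t^i_a$ at which it takes the value $w^i_a$.
Then
\begin{equation}
\lim_{\omega\to\infty}\Big(\sigma(\omega\ell_i(z)+t^i_a)+\sigma(\omega\ell_i(z)-t^i_a)-2\sigma(\omega\ell_i(z))\Big)=w^i_a\,\one_{B_i}(z).
\label{eq:second}
\end{equation}
Indeed, for $\ell_i(z)<0$ all three terms tend to zero.
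For $\ell_i(z)>0$ each soft-plus value differs from its argument by $o(1)$, and the arguments cancel.

Collect the subtracted terms into $G_\omega(z)=-2\sum_{i=1}^n\sigma(\omega\ell_i(z))$.
By~\eqref{eq:second}, $f$ is the limit of
\[
f_\omega(a,z)=\one_A(a)\sum_{i=1}^n\Big(\sigma(\omega\ell_i(z)+t^i_a)+\sigma(\omega\ell_i(z)-t^i_a)\Big)+\one_A(a)\,G_\omega(z).
\]
Fix $\omega$.
The first part of $f_\omega$ has reduced cost at most $2n$, by Lemma~\ref{lem:sphere}(ii).
The function $G_\omega$ depends on $z$ only.
By Lemma~\ref{lem:all} it is a limit of sums of an affine function of $z$ and at most $6\cdot2^k/k$ soft-plus units in $z$.
After multiplication by $\one_A(a)$, the affine function belongs to $\Lcal$, and each unit has reduced cost at most one.
Hence $\kappa_0(f_\omega)\le2n+6\cdot2^k/k$ for every $\omega$, and the same bound holds for $f$.
\end{proof}

In this argument no subtracted unit is simulated individually.
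All of them are independent of the row, so their sum costs no more than one arbitrary row, although it is used in $s$ rows.

We now choose the blocks so thin that columns must repeat.
This is the grouping idea of Lupanov's method of circuit synthesis~\cite{Lupanov}.

\begin{proposition}
\label{prop:values}
Let $L\ge2$ be an integer.
We have $\kappa(f)=O(2^v\log L/v^2)$ in each of the following cases.
\begin{enumerate}
\item[(a)] The function $f$ takes at most $L$ distinct values.
\item[(b)] We have $f=\delta g$, where $\delta>0$ and $g\colon\XX\to\{0,1,\ldots,vL\}$ satisfies $2^{-v}\sum_xg(x)\le L$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:values}]
Put $Q=e(L+1)$.
If $Q>2^{v/10}$, the claim follows from Lemma~\ref{lem:all}.
Otherwise let $s$ be the largest power of two with $Q^s\le2^{v/10}$, and let $k=v-s$.
Then
\begin{equation}
\frac{v}{20\log_2Q}<s\le\frac v{10},\qquad k\ge0.9v.
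\label{eq:s}
\end{equation}
Partition the rows into $2^s/s$ spheres.
We claim that on each sphere $f$ can be written as in~\eqref{eq:block} with $m\le vQ^s$, in such a way that the sizes of the sets $Z_j$, summed over all spheres, total at most $2^{v+1}/s$.

In case (a) we first add a constant so that $f\ge0$.
On a sphere $A$ there are at most $L^s$ distinct columns $(f(a,z))_{a\in A}$.
We take these as the $u^j$, and let $Z_j$ be the set of $z$ where $u^j$ occurs.
The total size is $2^v/s$.

In case (b) consider a column $(g(a,z))_{a\in A}$, with entry sum $\gamma_{A,z}\le svL$.
Write it as an ordered sum of $\lceil\gamma_{A,z}/(sL)\rceil\le v$ non-negative integer vectors, each of entry sum at most $sL$.
There are $\binom{sL+s}{s}\le Q^s$ such vectors.
For each such vector $w$ and each $i\in\{1,\ldots,v\}$, we include in~\eqref{eq:block} the vector $\delta w$, together with the set of $z$ whose $i$th summand exists and equals $w$.
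The total size is at most
\[
\sum_{A,z}\Big(1+\frac{\gamma_{A,z}}{sL}\Big)\le\frac{2^v}{s}+\frac{2^vL}{sL}=\frac{2^{v+1}}s.
\]
This proves the claim.

Lemmas~\ref{lem:sphere}(i) and~\ref{lem:block} now give
\begin{align*}
\kappa(f)
&\le2^s+\frac{2^s}{s}\Big(\frac{6\cdot2^k}{k}+2v\,2^{v/10}\,2^{0.82k}\Big)+\frac8k\cdot\frac{2^{v+1}}{s}\\
&\le\frac{2^v}{sk}\Big(22+2v^2\,2^{-0.06v}+v^2\,2^{-0.9v}\Big).
\end{align*}
The last bracket is bounded by an absolute constant, and $1/(sk)=O(\log L/v^2)$ by~\eqref{eq:s}.
\end{proof}

The remainder of this section deals with a single subtraction, when there are no other units with which to share its cost.
It is used only in Section~\ref{sec:efficient}.
Write $[t]_+=\max\{0,t\}$.
The next lemma completes a rectified linear unit to a constant by adding further such units.

\begin{lemma}
\label{lem:complete}
Let $w\in\ZZ^v$ with $|w_i|<2^b$ for all $i$, where $b\ge1$ is an integer, and let $c\in\ZZ+\frac12$.
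There are $m\le2b(v+1)^2$ affine functions $\ell_1,\ldots,\ell_m$ without zeros in $\{0,1\}^v$ such that
\[
[w^\top x+c]_++\sum_{j=1}^m[\ell_j(x)]_+
\]
is constant on $\{0,1\}^v$.
\end{lemma}

\begin{proof}
See Appendix~\ref{sec:proofs}.
\end{proof}

A \emph{threshold function} is the indicator of a set $\{x\in\XX\colon\ell(x)>0\}$ with $\ell$ affine.
Every threshold function can be realized with integer weights of absolute value at most $2^{O(v\log v)}$~\cite{MTT}.

\begin{proposition}
\label{prop:threshold}
If $\chi$ is a threshold function and $\ell$ is affine, then $\kappa(\chi\cdot\ell)=O(v^3\log v)$.
In particular, this bound holds for $\alpha\chi$ and for $\alpha[\ell]_+$, for every $\alpha\in\RR$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:threshold}]
Write $\chi$ as the indicator of $w^\top x+c>0$, with $w$ and $c$ as in Lemma~\ref{lem:complete} and $b=O(v\log v)$.
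Let $K$ be the constant value of the sum in that lemma.
None of the functions $w^\top x+c,\ell_1,\ldots,\ell_m$ has a zero in $\XX$, and $\sigma(t)-[t]_+\to0$ as $|t|\to\infty$.
Therefore
\[
\chi(x)\,\ell(x)=\lim_{\omega\to\infty}\Big(\sigma\big(\omega(w^\top x+c)+\ell(x)\big)+\sum_{j=1}^m\sigma(\omega\ell_j(x))-\omega K\Big),
\]
and the cost is at most $m+1$.
\end{proof}

\section{Approximation Errors}
\label{sec:errors}

We start with the lower bounds.
They come from the method of types~\cite{Csiszar}, applied to the sum of maximized likelihoods that Shtarkov~\cite{Shtarkov} introduced in universal coding.
For a sample $\bx=(x^1,\ldots,x^n)\in\XX^n$, write $q^n(\bx)=\prod_tq(x^t)$, and let $\hat p_\bx$ be its empirical distribution.
Put
\[
N=2^v,\qquad\Sigma_n=\sum_{\bx\in\XX^n}\hat p_\bx^{\,n}(\bx).
\]

\begin{lemma}
\label{lem:types}
Let $\Mcal$ be the visible marginal of a hierarchical model with $P$ parameters.
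For every $n\ge1$,
\begin{equation}
\sum_{\bx\in\XX^n}\sup_{q\in\Mcal}q^n(\bx)\le(n+1)^P,
\label{eq:types}
\end{equation}
and consequently
\begin{equation}
P\log(n+1)\ge\log\Sigma_n-nD_\Mcal.
\label{eq:lower}
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:types}]
The space $\Vcal_T$ is spanned by indicators of cylinder sets.
So it has a basis consisting of the constant one and $P$ functions $\phi_1,\ldots,\phi_P$ with values in $\{0,1\}$.
Group the joint samples $(\bx,\by)$ by the vector $\big(\sum_t\phi_i(x^t,y^t)\big)_{i}\in\{0,\ldots,n\}^P$.
For every $r\in\Ecal_T$, the probability $r^n$ is constant on each group, and hence at most the reciprocal of the size of the group.
It follows that
\[
\sum_\bx\sup_{r\in\Ecal_T}\sum_\by r^n(\bx,\by)\le\sum_{\bx,\by}\sup_{r\in\Ecal_T}r^n(\bx,\by)\le(n+1)^P,
\]
which is~\eqref{eq:types}.
Since $q^n(\bx)=\hat p_\bx^{\,n}(\bx)\exp(-nD(\hat p_\bx\|q))$, the left side of~\eqref{eq:types} is at least $\Sigma_n\exp(-nD_\Mcal)$.
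\end{proof}

\begin{lemma}
\label{lem:lower}
Let $\Mcal$ be the visible marginal of a hierarchical model with $P$ parameters, and suppose that $D_\Mcal\le\epsilon$.
\begin{enumerate}
\item[(i)] We have $P\ge e^{-\epsilon}\,2^v/(4v)$.
\item[(ii)] If $\epsilon\le e^{-16}$, then $P\ge\min\{v,\log(1/\epsilon)\}\,2^v/(24v)$.
\item[(iii)] If $P\ge3$, then $\epsilon\ge\log\big(2^v/(P\log P)\big)-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
These follow from~\eqref{eq:lower} with three choices of $n$; see Appendix~\ref{sec:proofs}.
\end{proof}

To state the main result, let
\[
\beta(v,\epsilon)=\min\Big\{v,\ \log\frac1{1-e^{-\epsilon}}\Big\},\qquad\beta(v,0)=v.
\]
For $\epsilon\le1$ this has the order of $\min\{v,\log(2/\epsilon)\}$.
For $\epsilon\ge e^{-16}$ it has the order of $e^{-\epsilon}$.

\begin{theorem}
\label{thm:main}
For every $0<\theta<\log2$ there are constants $c,C,v_0>0$ such that, for all $v\ge v_0$ and all $0\le\epsilon\le\theta v$,
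\[
c\,\beta(v,\epsilon)\,\frac{2^v}{v^2}\ \le\ h^*(v,\epsilon)\ \le\ C\,\beta(v,\epsilon)\,\frac{2^v}{v^2}.
\]
Moreover, every hierarchical model whose visible marginal $\Mcal$ satisfies $D_\Mcal\le\epsilon$ has at least $c\,\beta(v,\epsilon)\,2^v/v$ parameters.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Lower bounds.}
The bound on the number of parameters is Lemma~\ref{lem:lower}(i) for $\epsilon\ge e^{-16}$ and Lemma~\ref{lem:lower}(ii) for smaller $\epsilon$.
Since $\theta<\log2$, this bound grows exponentially in $v$, uniformly in $\epsilon\le\theta v$.
An RBM has $h=(P-v)/(v+1)$, so the lower bound on $h^*$ follows for large $v$.

\emph{Upper bound for $\epsilon\le1$.}
By Lemma~\ref{lem:all}, the closure of an RBM with at most $6\cdot2^v/v$ hidden units contains all strictly positive distributions, and hence all distributions.
It remains to prove $h^*(v,\epsilon)=O(2^v\log(2/\epsilon)/v^2)$ for $0<\epsilon\le1$.
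We do this for all $v\ge2$.

Let $d=\lceil2/\epsilon\rceil$ and $L=2d^2$.
Given a distribution $p$, define
\[
g(x)=\big\lceil d\log(1+dNp(x))\big\rceil,\qquad f=g/d.
\]
From $g(x)\le1+d^2Np(x)$ we see that the mean of $g$ is at most $1+d^2\le L$.
Also $0\le g(x)\le1+d(v+d)\le vL$.
Proposition~\ref{prop:values}(b) gives $\kappa(f)=O(2^v\log(2/\epsilon)/v^2)$.
By construction,
\[
1+dNp(x)\le e^{f(x)}\le e^{1/d}\,(1+dNp(x)).
\]
Hence $\sum_xe^{f(x)}\le e^{1/d}N(1+d)$, and
\begin{equation}
p_f(x)\ge\frac{dNp(x)}{e^{1/d}N(1+d)}\ge e^{-2/d}p(x)\ge e^{-\epsilon}p(x).
\label{eq:dominate}
\end{equation}
Thus $D(p\|p_f)\le\epsilon$.

\emph{Upper bound for $\epsilon>1$.}
Let $2\le m\le v$.
Apply the previous construction, with error $1$, to the marginal $p'$ of $p$ on the first $m$ variables.
Regard the resulting $f$ as a function of all $v$ variables.
Since $p(x)\le p'(x_1,\ldots,x_m)$, inequality~\eqref{eq:dominate} yields $p\le e\,2^{v-m}p_f$.
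So there is an absolute constant $C_1$ such that
\begin{equation}
D_{\RBM_{v,h}}\le1+(v-m)\log2\qquad\text{whenever}\quad h\ge C_12^m/m^2.
\label{eq:project}
\end{equation}
Take $m=v-\lfloor(\epsilon-1)/\log2\rfloor$.
Then the error is at most $\epsilon$, and we have $m\ge(1-\theta/\log2)v$ and $2^m\le2e^{1-\epsilon}2^v$.
For large $v$ this gives $h^*(v,\epsilon)=O(e^{-\epsilon}2^v/v^2)$, with a constant depending on $\theta$.
\end{proof}

Table~\ref{table} displays the three regimes.
In the middle one, the maximal error decays exponentially in $hv^2/2^v$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c}
error & order of $h^*(v,\epsilon)$ & upper bound from earlier work\\\hline
$1\le\epsilon\le\theta v$ & $e^{-\epsilon}\,2^v/v^2$ & $O(e^{-\epsilon}\,2^v/v)$\\
$2^{-v}\le\epsilon\le1$ & $\log(2/\epsilon)\,2^v/v^2$ & $O(2^v/v)$\\
$0\le\epsilon\le2^{-v}$ & $2^v/v$ & $O(2^v/v)$
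\end{tabular}
\caption{The number of hidden units that is necessary and sufficient for maximal error $\epsilon$, by Theorem~\ref{thm:main}.
The last column is obtained by combining~\cite{MR} with~\cite{CEK}, applied in the first row to a subset of the variables.
Constants in the first row depend on $\theta$.}
\label{table}
\end{table}

\begin{remark}
Theorem~\ref{thm:main} measures how much hidden variables can help.
At fixed $\epsilon>0$, a fully observable hierarchical model needs on the order of $2^v$ parameters~\cite{Rauh}.
With hidden variables the optimum has order $2^v/v$.
A single layer of binary hidden variables with pairwise interactions already attains it.
For this task, additional layers, larger hidden state spaces and higher interactions save at most a constant factor in the number of parameters.
\end{remark}

The next result also covers machines of subexponential size, whose error is close to the trivial value $v\log2$.

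\begin{theorem}
\label{thm:small}
There is an absolute constant $C$ such that, for $1\le h\le2^v/v^2$,
\[
\log\frac{2^v}{hv\log(2hv)}-C\ \le\ D_{\RBM_{v,h}}\ \le\ \log\frac{2^v}{h\,(v+\log^2h)}+C.
\]
In particular, if $h\ge2^{\alpha v}$ for a fixed $\alpha>0$, then $D_{\RBM_{v,h}}=\log\big(2^v/(hv^2)\big)+O_\alpha(1)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The lower bound is Lemma~\ref{lem:lower}(iii), since $3\le P\le3hv$.

We next prove the upper bound with $h\log^2h$ in the denominator.
For bounded $h$ it follows from $D_{\RBM_{v,h}}\le v\log2$, so assume that $h$ is large.
Let $m\in\{2,\ldots,v\}$ be maximal with $C_12^m/m^2\le h$.
If $m=v$, then the error is at most $1$ by~\eqref{eq:project}, while $h\log^2h\le2^v$.
If $m<v$, then $C_12^{m+1}>h(m+1)^2$.
This implies $m=\Omega(\log h)$ and $2^m=\Omega(h\log^2h)$, and~\eqref{eq:project} gives the claim.

It remains to prove the upper bound with $hv$ in the denominator.
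We may assume $h\le2^{v/2}$, since otherwise $v=O(\log^2h)$.
Given $p$, let $S$ consist of its $h$ most probable states, let $\pi=p(S)$, and put
\[
q(x)=\tfrac12\,p(x)\one_S(x)+(1-\tfrac\pi2)\,2^{-v}.
\]
Then $\log q$ is a constant plus non-negative multiples of $h$ point indicators.
A positive multiple of $\one_{\{x'\}}$ is a limit of units $\sigma(t-\omega\dist(x,x'))$, so $\kappa(\log q)\le h$.
On $S$ we have $p\le2q$.
Outside $S$ we have $p\le\pi/h$ and $q\ge2^{-v-1}$.
With $R=\log(2^v/h)$ we obtain
\[
D(p\|q)\le\log2+(1-\pi)(R+\log\pi)\le\log2+R-\log R,
\]
where the last step uses $\log(\pi R)\le\pi R-1$ and $-\pi\log\pi\le1$.
Since $R\ge\frac v2\log2$, the proof is complete.
\end{proof}

Distributions with few distinct probabilities can be approximated arbitrarily well at the smaller size.

\begin{corollary}
\label{cor:support}
Every distribution on $\{0,1\}^v$ whose probabilities take at most $L\ge2$ distinct values lies in the closure of an RBM with $O(2^v\log L/v^2)$ hidden units.
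The smallest RBM whose closure contains the uniform distribution on every non-empty subset of $\{0,1\}^v$ has $\Theta(2^v/v^2)$ hidden units.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:support}]
For the upper bounds, apply Proposition~\ref{prop:values}(a) to $\log(p+\eta)$ and let $\eta\to0$.
For the lower bound, take $n=N/4$ in~\eqref{eq:types}.
There are at least $(3n)^n$ samples with distinct entries.
Each contributes at least $n^{-n}$, because the uniform distribution on its entries is in the closure of the model.
Hence $(n+1)^P\ge3^n$, and $P\ge2^v/(4v)$.
\end{proof}

The combinatorial part of the construction settles a covering problem suggested by F\"uredi.
Let $\operatorname{ec}(v)$ be the least number such that every subset of $\{0,1\}^v$ is the intersection of the cube with a union of at most that many hyperplanes.
Aaronson et al.~\cite{AGGJK} proved $2^{v-2}/v^2\le\operatorname{ec}(v)\le2^{v+1}/v$, using spheres for the upper bound.
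Similarly, almost all Boolean functions require depth-two threshold circuits with $\Omega(2^v/v^2)$ gates~\cite[Corollary~2.1]{KW}.
Both lower bounds have the correct order.

\begin{corollary}
\label{cor:cover}
Every subset of $\{0,1\}^v$ is a disjoint union of $O(2^v/v^2)$ flats.
Consequently $\operatorname{ec}(v)=\Theta(2^v/v^2)$, and the worst-case number of gates in a depth-two threshold circuit for a Boolean function of $v$ variables is $\Theta(2^v/v^2)$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:cover}]
We may assume that $v$ is large.
Let $S\subseteq\XX$, and choose $s$, $k$ and the spheres as in the proof of Proposition~\ref{prop:values} with $L=2$.
For a sphere $A$ and a non-empty $A'\subseteq A$, consider the set of $z$ with $\{a\in A\colon(a,z)\in S\}=A'$.
Partition it into flats $B$ by Lemma~\ref{lem:flats}.
Up to flipping coordinates, $A'$ is a set of unit vectors, so it is a flat, and hence so is $A'\times B$.
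These products partition $S$, and their number is at most
\[
\frac{2^s}s\Big(\frac{4\cdot2^k}{k}+2^s\,2^{0.82k}\Big)=O(2^v/v^2).
\]
Each product is the zero set in $\XX$ of a non-constant affine function $\ell$.
Its indicator is $\one_{\{\ell\ge0\}}-\one_{\{\ell>0\}}$.
So $\one_S$ is a linear combination of $O(2^v/v^2)$ threshold functions, and one output gate completes the circuit.
\end{proof}

We end the section with an application to hierarchical targets.

\begin{example}
Let $p=p_E$, where the energy $E$ is a sum of $m$ potentials, each depending on $k\ge2$ variables and taking values in $[-R,R]$.
Round each potential down to a multiple of $\epsilon/m$.
The resulting distribution $q$ satisfies $p\le e^\epsilon q$.
By Proposition~\ref{prop:values}(a), applied to each potential, $p$ can be approximated within divergence $\epsilon$ with $O\big(m\,2^k\log(2+mR/\epsilon)/k^2\big)$ hidden units.
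\end{example}

\section{Efficiently Representable Models}
\label{sec:efficient}

We now turn from the whole simplex to a given target.
For a linear space $\Vcal\subseteq\RR^\XX$, let $h(\Vcal)$ be the least $h$ such that the closure of $\RBM_{v,h}$ contains the exponential family $\{p_f\colon f\in\Vcal\}$.
For hierarchical models this is the quantity studied in~\cite{MR}.
Let $\tau(\Vcal)$ be the least number of threshold functions whose linear span contains $\Vcal$.

For a single distribution $p$, let $h_\epsilon(p)$ be the least $h$ with $D(p\|\RBM_{v,h})\le\epsilon$.
Let $\tau_\epsilon(p)$ be the least $m$ with $\inf_fD(p\|p_f)\le\epsilon$, where $f$ ranges over all real linear combinations of $m$ threshold functions.

\begin{theorem}
\label{thm:efficient}
There is an absolute constant $C$ such that every linear space $\Vcal\subseteq\RR^\XX$ satisfies
\[
\frac{\tau(\Vcal)}{v+1}-1\ \le\ h(\Vcal)\ \le\ Cv^3(\log v)\,\tau(\Vcal).
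\]
Furthermore, for every distribution $p$ and all $\epsilon\ge0$, $\eta>0$,
\[
h_\epsilon(p)\le Cv^3(\log v)\,\tau_\epsilon(p),\qquad
\tau_{\epsilon+2\eta}(p)\le(h_\epsilon(p)+1)(v+1)+2h_\epsilon(p)^2/\eta.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:efficient}]
Both upper bounds on the number of hidden units follow from Proposition~\ref{prop:threshold}.

For the other direction, consider a function $\ell_0+\sum_{j=1}^h[\ell_j]_+$, and let $\chi_j$ be the indicator of $\ell_j>0$.
The function lies in the span of $1$, $x_i$, $\chi_j$ and $x_i\chi_j$, for $i\le v$ and $j\le h$.
These are $(h+1)(v+1)$ threshold functions, since $x_i\chi_j$ is the indicator of $\ell_j-\omega(1-x_i)>0$ for large $\omega$.
Let $U$ be the union of all spans arising in this way.
It is a finite union of linear spaces, and hence closed.

Let $h=h(\Vcal)$ and $f\in\Vcal$.
For every $\omega>0$, the strictly positive distribution $p_{\omega f}$ is a limit of RBM distributions, so $\omega f$ is a limit of functions~\eqref{eq:free}.
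Since $0\le\sigma(t)-[t]_+\le\log2$, the uniform distance from $f$ to $U$ is at most $h\log(2)/\omega$.
Thus $\Vcal\subseteq U$.
A real linear space that is contained in a finite union of linear spaces is contained in one of them.
Therefore $\tau(\Vcal)\le(h+1)(v+1)$.

Finally, let $F$ be as in~\eqref{eq:free} with $h\ge1$; the case $h=0$ is trivial.
Put $\rho(t)=\sigma(t)-[t]_+=\log(1+e^{-|t|})$.
Rounding $\rho$ down to a multiple of $\eta/h$ gives $\frac\eta h\sum_{i\ge1}\one_{\{\rho\ge i\eta/h\}}$.
At most $h/\eta$ of these sets are non-empty, and each is an interval.
Its indicator, composed with $\ell_j$, is a difference of two threshold functions.
So $F$ is within uniform distance $\eta$ of a linear combination $f$ of at most $(h+1)(v+1)+2h^2/\eta$ threshold functions.
Then $D(p\|p_f)\le D(p\|p_F)+2\eta$.
Taking the infimum over $F$ with $h=h_\epsilon(p)$ proves the last inequality.
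\end{proof}

Thus RBMs of polynomial size approximate the same distributions, to inverse polynomial accuracy, as energy functions computed by one hidden layer of polynomially many threshold units with arbitrary real weights.

\begin{remark}
The passage from RBMs to threshold functions follows ideas of~\cite{MCPZ}.
The new part of Theorem~\ref{thm:efficient} is the converse, with a bound that depends neither on the weights nor on the accuracy.
Earlier efficient constructions treat symmetric functions~\cite{MCPZ} and sums of small ridge functions~\cite{RD}.
Large input weights of threshold gates can also be removed approximately by the method of~\cite{GHR}, at a cost that depends on the accuracy.
\end{remark}

\begin{example}
Let $S\ne\emptyset$ be the set of binary solutions of $m$ linear inequalities with arbitrary real coefficients, and let $\chi_1,\ldots,\chi_m$ be the indicators of the inequalities.
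The uniform distribution on $S$ is the limit of $p_{\omega(\chi_1+\cdots+\chi_m)}$ as $\omega\to\infty$.
It lies in the closure of an RBM with $O(mv^3\log v)$ hidden units.
\end{example}

\begin{example}
Martens et al.~\cite{MCPZ} proved an exponential lower bound for a distribution defined by the inner product modulo two, assuming a bound on the weights.
Theorem~\ref{thm:efficient} shows what it would take to drop such an assumption.
If the uniform distribution on a set $S$ requires superpolynomially many hidden units, then $\one_S$ is not a linear combination of polynomially many threshold functions.
To our knowledge, no such bound is known for any function computable in polynomial time; see~\cite{Williams}.
\end{example}

\section{Conclusions and Outlook}
\label{sec:conclusions}

We determined the order of the number of hidden units that an RBM needs for a given maximal error, for all errors up to $\theta v$ with $\theta<\log2$.
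Throughout this range RBMs are optimal among hierarchical models with hidden variables, up to a constant factor in the number of parameters.
We also showed that their inability to subtract units costs at most a polynomial factor.

The results are asymptotic.
We have not optimized the constants, and the leading constant of $h^*(v,\epsilon)$ at fixed $\epsilon>0$ remains open.
For subexponential $h$, the two bounds of Theorem~\ref{thm:small} can differ by an additive term of order $\log\log(2hv)$, and we do not know which of them is closer to the truth.

Like those of~\cite{MR}, our constructions use very large weights.
It would be useful to know the trade-off between size and accuracy under a bound on the weights, and the smallest possible overhead in Proposition~\ref{prop:threshold}.
Another natural problem is the analogue of Theorem~\ref{thm:main} when the targets are restricted to a $k$-interaction model.

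\appendix

\section{Proofs}
\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
Replacing $x_i$ by $1-x_i$ where necessary, we may assume that all $w_i$ are non-negative.
This changes $c$ by an integer.
Reading the binary digits of the weights from the top (Horner's scheme), we obtain linear forms
\[
0=\lambda_0,\ \lambda_1,\ \ldots,\ \lambda_n=w^\top x,\qquad n\le b(v+1),
\]
in which every step is an \emph{addition} $\lambda_j=\lambda_{j-1}+x_i$ or a \emph{doubling} $\lambda_j=2\lambda_{j-1}$, with at most $v$ additions in a row.
We will undo these steps one at a time.

\smallskip\noindent\textbf{Two identities.}
Let $\lambda\in\ZZ$, $t\in\ZZ+\frac12$, and $x_i\in\{0,1\}$.
Since $\{x_i,1-x_i\}=\{0,1\}$,
\begin{equation}
[\lambda+x_i+t]_++[\lambda+1-x_i+t]_+=[\lambda+t]_++[\lambda+t+1]_+.
\label{eq:add}
\end{equation}
Next put $t'=\lfloor t/2\rfloor+\frac12$, so that $|t-2t'|=\frac12$.
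Then
\begin{equation}
[2\lambda+t]_++[2\lambda+4t'-t]_+=4\,[\lambda+t']_+.
\label{eq:double}
\end{equation}
Indeed, the two arguments on the left are $2(\lambda+t')\pm\frac12$, and both have the sign of the odd integer $2(\lambda+t')$.
All arguments in~\eqref{eq:add} and~\eqref{eq:double} lie in $\ZZ+\frac12$, so none of them is zero.

\smallskip\noindent\textbf{The recursion.}
For $j=n,n-1,\ldots,0$ we construct an identity on $\{0,1\}^v$ of the form
\begin{equation}
[w^\top x+c]_++R_j(x)=\sum_{t\in I_j}\alpha_{j,t}\,[\lambda_j(x)+t]_+.
\label{eq:invariant}
\end{equation}
Here $I_j\subset\ZZ+\frac12$ is finite, $\alpha_{j,t}>0$, and $R_j$ is a sum of terms $[\ell]_+$ with $\ell$ affine and without zeros in the cube.
We start with $R_n=0$, $I_n=\{c\}$ and $\alpha_{n,c}=1$.

To pass from $j$ to $j-1$, use~\eqref{eq:add} or~\eqref{eq:double}, according to the type of step $j$, with $\lambda=\lambda_{j-1}(x)$.
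The first term of that identity is $[\lambda_j(x)+t]_+$.
For each $t\in I_j$, add $\alpha_{j,t}$ times its second term to both sides of~\eqref{eq:invariant}.
Positive factors can be moved inside $[\,\cdot\,]_+$, so $R_{j-1}$ has $|I_j|$ more terms than $R_j$.
After equal terms are collected, the right side has the required form, with
\[
I_{j-1}=I_j\cup(I_j+1)\quad\text{for an addition},\qquad
I_{j-1}=\{t'\colon t\in I_j\}\quad\text{for a doubling}.
\]
At $j=0$ the right side of~\eqref{eq:invariant} is constant.

\smallskip\noindent\textbf{The number of terms.}
Let $\Delta$ be the diameter of the current set $I_j$.
Initially $\Delta=0$.
Undoing an addition increases it by one.
Undoing a doubling replaces it by at most $(\Delta+1)/2$, because $|t'-t/2|=\frac14$.
There are at most $v$ additions in a row.
By induction, $\Delta\le v+1$ after a doubling has been undone, and $\Delta\le2v+1$ at all times.
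Hence $|I_j|\le2v+2$, and $R_0$ has at most $n(2v+2)\le2b(v+1)^2$ terms.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Every entry of a sample $\bx\in\XX^n$ has empirical probability at least $1/n$.
So $\Sigma_n\ge(N/n)^n$, and~\eqref{eq:lower} gives
\begin{equation}
P\log(n+1)\ge n\big(\log(N/n)-\epsilon\big)\qquad\text{for all }n\ge1.
\label{eq:sparse}
\end{equation}

\smallskip\noindent\textbf{Part (i).}
Let $n=\lfloor Ne^{-1-\epsilon}\rfloor$.
If $n=0$, the claim follows from $P\ge1$.
Otherwise $n\ge Ne^{-1-\epsilon}/2$ and $n+1\le N$.
Then~\eqref{eq:sparse} yields $Pv\log2\ge n$, and the claim follows from $2e\log2<4$.

\smallskip\noindent\textbf{Part (ii).}
It suffices to treat $\epsilon>0$.
Let $d=\lfloor1/\epsilon\rfloor$ and $n=dN$.
Sorting the samples by their vectors of counts $(n_x)_{x\in\XX}$, we have
\[
\Sigma_n=\sum_{(n_x)}\frac{n!}{n^n}\prod_{x\in\XX}\frac{n_x^{n_x}}{n_x!}.
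\]
For all integers $m\ge0$ one has $(m/e)^m\le m!\le e\sqrt{m+1}\,(m/e)^m$.
Together with the inequality of arithmetic and geometric means, this shows that each summand is at least
\[
\prod_{x\in\XX}\frac1{e\sqrt{n_x+1}}\ge e^{-N}(d+1)^{-N/2}.
\]
The number of summands is $\binom{n+N-1}{N-1}=\frac1{d+1}\binom{n+N}N\ge(d+1)^{N-1}$.
Since $N\ge4$ and $d+1\ge1/\epsilon$, we get
\[
\log\Sigma_n\ge\Big(\frac N2-1\Big)\log(d+1)-N\ge\frac N4\log\frac1\epsilon-N.
\]
Now $n\epsilon\le N$ and $\log(1/\epsilon)\ge16$, so~\eqref{eq:lower} gives
\[
P\log(n+1)\ge\frac N4\log\frac1\epsilon-2N\ge\frac N8\log\frac1\epsilon.
\]
Finally $\log(n+1)\le\log(2N/\epsilon)\le3\max\{v,\log(1/\epsilon)\}$, which proves the claim.

\smallskip\noindent\textbf{Part (iii).}
Let $n=\lceil P\log P\rceil$.
For $P\ge3$ we have $n+1\le P^2$ and $n\le2P\log P$.
By~\eqref{eq:sparse},
\[
\epsilon\ge\log\frac Nn-\frac{P\log(n+1)}n\ge\log\frac N{P\log P}-\log2-2\ge\log\frac N{P\log P}-3.\qedhere
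\]
\end{proof}

\end{document}
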